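# Bohr–Sommerfeld quantization conditions for non-selfadjoint perturbations at singular energy levels in dimension one

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study small non-selfadjoint perturbations, of size independent of $h$, of analytic selfadjoint $h$-pseudo-differential operators on the line. Rouby's Bohr–Sommerfeld conditions require a regular, connected energy level. We allow several components and several critical points, of arbitrary finite Milnor number. Away from finitely many energies, we prove that the spectral determinant is, to all orders, a finite sum of exponentials of complex actions with constant coefficients. Under a generic non-resonance condition, this gives the eigenvalues modulo $O(h^\infty)$ and their limit distribution. An example shows that the finiteness of the Milnor number cannot be dropped.

## Introduction

This paper concerns the eigenvalues of analytic pseudo-differential operators at a small but fixed distance $\epsilon$ from a selfadjoint one. In the semi-classical limit their resolvent can be exponentially large far from the spectrum, so quasimodes do not locate the eigenvalues.

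For a selfadjoint operator with a regular connected energy curve $\gamma_E$, the eigenvalues obey the Bohr–Sommerfeld condition
$$\oint_{\gamma_E}\xi\,dx+hS_1(E)+h^2S_2(E)+\dots\in2\pi h\mathbb Z .$$
Yves Colin de Verdière and Bernard Parisse [CP] found its analogue at non-degenerate saddle points.

Ophélie Rouby [Ro] proved that the regular condition survives analytic non-selfadjoint perturbations of fixed size, with a complex action. Alix Deleporte and Yohann Le Floch [DL] treated regular levels with several components for Toeplitz operators, with exponentially small errors. Non-degenerate elliptic critical points were treated by Michael Hitrik [Hi], by Hitrik and Maciej Zworski [HZ], and by Nathan Réguer [Re]. Hitrik and Johannes Sjöstrand [HiS] analysed a single non-degenerate saddle, within a two-dimensional problem with $\epsilon\ll h^{1/2}$, and obtained a sum of four exponentials. The hyperbolic case with fixed $\epsilon$ is left for future work in [DL]. For Schrödinger operators with polynomial potentials, sums of exponentials and limit spectral graphs are known from the complex WKB method [Vo, ST].

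Here we treat general analytic symbols and all critical points of finite Milnor number, without using normal forms. We regard the determinant as a function of the symbol, show that it depends only on the actions, and show that it is periodic in them. The quantization condition is its Fourier expansion.

Several ideas come from elsewhere. Anders Melin and Sjöstrand [MS] related determinants to complex deformations of phase space. Lifting small singular values by a tiny perturbation is a technique of Mildred Hager and Sjöstrand [HaS]. The reduction of deformations to periods is in the spirit of [CdV]. Expanding in exponentials of periods is suggested by [Vo] and by Kenji Fukaya's family Floer theory [Fu].

*Structure of the paper:*

- Section 1 gives the assumptions and the main theorem;
- Section 2 proves it, first for trace class perturbations of the identity and then in general;
- Section 3 applies it to the distribution of eigenvalues;
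- Section 4 gives a counterexample with infinite Milnor number.

## 1. Result

### 1.1. Assumptions

**Notation:** $\rho=(x,\xi)$, $T_r=\{\rho\in\mathbb C^2:|\operatorname{Im}\rho|<r\}$, $H_a=(\partial_\xi a,-\partial_xa)$ and $g=e^{-x^2-\xi^2}$. The semi-classical Weyl quantization of $a$ is $a^w$.

Let $m\ge1$ be an order function, let $E_0\in\mathbb R$, and let $P_h^\epsilon=(p_h^\epsilon)^w$ for small $\epsilon\ge0$. We assume:

- **(A)** $p_h^\epsilon$ is holomorphic in a fixed tube, where $|p_h^\epsilon|\le Cm(\operatorname{Re}\rho)$;
- **(B)** $p_h^\epsilon\sim\sum h^jp_j^\epsilon$ in the space of such functions, uniformly in $\epsilon$, with coefficients continuous in $\epsilon$;
- **(C)** $f:=p_0^0$ is real on $\mathbb R^2$, and $|f-E_0|\ge m/C$ for large real $\rho$;
- **(D)** each critical point of $f$ on the real level set $\{f=E_0\}$ has finite Milnor number, that is, it is an isolated zero of $df$ in $\mathbb C^2$.

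Assumption (D) replaces the hypothesis of [Ro] that the level set is connected and has no critical point.

For $(\epsilon,E)$ near $(0,E_0)$ and small $h$, the operator $P_h^\epsilon-E+ig^w$ is elliptic and invertible. The eigenvalues of $P_h^\epsilon$, with algebraic multiplicity, are the zeros of the Fredholm determinant
$$D_h^\epsilon(E)=\det\big((P_h^\epsilon-E+ig^w)^{-1}(P_h^\epsilon-E)\big).$$

For small $r>0$, put $\Sigma_E^\epsilon=\{\rho\in T_r:p_0^\epsilon(\rho)=E\}$. Let $\mathcal C_\epsilon$ be the finite set of critical values of $p_0^\epsilon$ on $\overline{T_r}$ that lie near $E_0$. We shall see that $\Sigma^\epsilon_E$ meets $\partial T_r$ transversally. For $E\notin\mathcal C_\epsilon$ it is therefore a smooth surface with locally constant, finitely generated homology. A class $\gamma\in H_1(\Sigma_E^\epsilon;\mathbb Z)$ has the action
$$I_\gamma(E)=\oint_\gamma\xi\,dx .$$
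To pass from the determinant to its zeros, we use a non-resonance condition on $p_0^\epsilon$, which is generic by Theorem 3:

- **(N)** if $\gamma\neq0$, then $I_\gamma$ is not equal to a real constant on any open set of energies.

### 1.2. Main result

**Theorem 1.** *Assume (A) to (D). For each small $r>0$ there are $\epsilon_0>0$ and an open rectangle $R$ centred at $E_0$, independent of $h$, such that the following holds whenever $0\le\epsilon_*<\epsilon_0$ and $E_*\in R\setminus\mathcal C_{\epsilon_*}$.*

1. *There are a finite non-empty set $\Gamma\subset H_1(\Sigma_{E_*}^{\epsilon_*};\mathbb Z)$ and non-zero constants $c_\gamma$ such that, uniformly for $(\epsilon,E)$ in a fixed neighbourhood of $(\epsilon_*,E_*)$,*
$$D_h^\epsilon(E)=e^{W}\Big(\sum_{\gamma\in\Gamma}c_\gamma e^{iS_\gamma/h}+O(h^\infty)\max_{\gamma\in\Gamma}|e^{iS_\gamma/h}|\Big).\tag{1}$$
*The functions $hW$ and $S_\gamma=I_\gamma+O(h)$ are holomorphic in $E$ and have expansions in powers of $h$, and $S_\gamma$ is linear in $\gamma$. These expansions, the set $\Gamma$ and the $c_\gamma$ are determined by the coefficients $p_j^\epsilon$.*

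2. *If $p_0^{\epsilon_*}$ satisfies (N), then in a fixed neighbourhood of $E_*$ the eigenvalues of $P_h^{\epsilon_*}$ coincide modulo $O(h^\infty)$, with multiplicities, with the solutions of*
$$\sum_{\gamma\in\Gamma}c_\gamma e^{iS_\gamma(E;h)/h}=0 .$$

**Remark 1.2.1.** In Rouby's setting $\Sigma_{E_0}^0$ is an annulus whose generator $\gamma$ satisfies $I_\gamma'\ne0$. At $(0,E_0)$ the sum in (1) is thus a Laurent polynomial in $e^{iS_\gamma/h}$. Rouché's theorem gives finitely many sequences $S_\gamma=2\pi h(k+\theta_l)+O(h^\infty)$, uniformly in $\epsilon$. Weyl's law at $\epsilon=0$ shows that there is exactly one. This is her quantization condition.

**Remark 1.2.2.** The proof shows that $\Gamma$ and the $c_\gamma$ exist, but does not compute them. It does not describe individually the eigenvalues that tend to $\mathcal C_\epsilon$; under (N), there are only $o(1/h)$ of them by Theorem 3. We do not know whether (N) is necessary in part 2.

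## 2. Proof

We first prove (1) for symbols that tend rapidly to $1$ at infinity. We then reduce Theorem 1 to that case.

### 2.1. Result in the trace class case

**Notation:**

- $\#$ is the Weyl product, and $[a,b]=a\#b-b\#a=-ihH_ab+O(h^3)$;
- $e_\zeta(\rho)=e^{i\zeta\cdot\rho}$ and $a=\int\hat a(\zeta)e_\zeta\,d\zeta$; we have $e_\theta\#e_\zeta=e^{ih\theta\wedge\zeta/2}e_{\theta+\zeta}$, where $\theta\wedge\zeta=\theta_2\zeta_1-\theta_1\zeta_2$;
- $\mathcal S_r$ is the Fréchet space of holomorphic functions on $T_r$ that are $O(\langle\rho\rangle^{-N})$ for all $N$;
- $\mathcal A$ is the Banach space with norm $\|a\|=\sum_{|\alpha|\le4}\int|\partial^\alpha\hat a|e^{2r|\zeta|}d\zeta$; it contains $\mathcal S_{r'}$ for $r'>2r$.

We use the standard Weyl calculus [DS]. Applied to complex translates of symbols, it shows that products, and inverses of elliptic matrix symbols, preserve $\mathbb C+\mathcal S_{r'}$ and have their usual expansions, after an arbitrarily small decrease of $r'$.

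We have $\|a^w\|\le\|a\|$ and $\|a^w\|_{\rm tr}\le C\|a\|/h$. For $s\in1+\mathcal A$, put $D(s)=\det s^w$ and $\operatorname{Adj}(s)=D(s)(s^w)^{-1}$. Both extend to entire functions of $s$, and
$$dD(s)a=\operatorname{tr}(\operatorname{Adj}(s)a^w),\qquad |D(s)|,\ \|\operatorname{Adj}(s)\|\le e^{C\|s-1\|/h}.\tag{2}$$

Fix $s_0\in1+\mathcal S_{6r}$ such that:

- **(A')** $\operatorname{Re}s_0=|s_0|^2$ on $\mathbb R^2$;
- **(B')** $ds_0$ has finitely many zeros on $Z=s_0^{-1}(0)\cap\mathbb R^2$;
- **(C')** $\operatorname{Im}\rho\cdot H_{s_0}(\rho)\ne0$ if $s_0(\rho)=0$ and $r\le|\operatorname{Im}\rho|\le5r$.

Condition (C') says that $s_0^{-1}(0)$ is smooth along $\partial T_{r'}$ and transversal to it for $r\le r'\le5r$. This persists for nearby symbols, whose zero sets therefore have the same topology in all these tubes.

**Theorem 2.** *Let $s_*\in1+\mathcal S_{6r}$ be close enough to $s_0$, with $ds_*\ne0$ on $\Sigma_*=s_*^{-1}(0)\cap T_r$. Then $D(s)$ has the form (1), with fixed $\Gamma\subset H_1(\Sigma_*;\mathbb Z)$ and fixed $c_\gamma$, uniformly on bounded subsets of a neighbourhood of $s_*$ in $1+\mathcal S_{4r}$. The functions $hW(s;h)$ and $S_\gamma(s;h)=\oint_\gamma\xi\,dx+O(h)$ are holomorphic in $s$ and have expansions in powers of $h$.*

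### 2.2. Proof of Theorem 2

There are three steps.

- *Step 1:* we control $D$ by its restriction to finitely many directions. This makes $O(h^\infty)$ errors in the symbol harmless, although the resolvent may be exponentially large.
- *Step 2:* we construct $W$ and $S_\gamma$, and show that $e^{-W}D$ is, to all orders, a periodic function of the $S_\gamma/h$ alone.
- *Step 3:* we expand this function in a Fourier series.

#### 2.2.1. Stability of the determinant

**Proposition 2.2.1.** *There are a finite-dimensional space $V\subset\mathcal S_{6r}$ and $c>0$ such that, if $\|s-s_0\|\le c$ and $h\le c$,*
$$c\,h\|dD(s)\|\le|D(s)|+h\|dD(s)|_V\|+e^{-c/h}\|\operatorname{Adj}(s)\|.$$

*Proof.* Put $k=s-1$ and
$$u(\zeta)=h\operatorname{tr}\big((\operatorname{Adj}(s)-D(s))e_\zeta^w\big),\qquad U=\sup_\zeta e^{-r|\zeta|}|u(\zeta)|.$$
Since $\operatorname{Adj}-D=-k^w\operatorname{Adj}$, we have $|u|\le C\|\operatorname{Adj}\|$. Moreover
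$$h\,dD(s)a=\int\hat a\,u+\frac{D(s)}{2\pi}\int a,\tag{3}$$
so $h\|dD\|\le C(U+|D|)$. Multiplying $\operatorname{Adj}-D$ by $s^w$ on either side gives $-Dk^w$. Hence, for both signs,
$$u(\zeta)+\int\hat k(\theta)e^{\pm ih\theta\wedge\zeta/2}u(\zeta+\theta)\,d\theta=-2\pi D(s)\hat k(-\zeta).\tag{4}$$

Suppose the proposition fails at $(s_n,h_n)$ for $c=1/n$ and $V=\operatorname{span}\{x^i\xi^jg:i+j\le n\}$. The three terms on its right side are then $o(U_n)$. Choose $\zeta_n$ with $|u_n(\zeta_n)|\ge U_ne^{r|\zeta_n|}/2$. Then $e^{r|\zeta_n|}\le e^{1/(nh_n)}$ for large $n$, so $h_n\zeta_n\to0$. Put
$$v_n(\theta)=U_n^{-1}e^{-r|\zeta_n|}u_n(\zeta_n+\theta),\qquad |v_n(\theta)|\le e^{r(|\zeta_n+\theta|-|\zeta_n|)}\le e^{r|\theta|}.$$
With $k_0=s_0-1$, equation (4) gives $v_n(\eta)=-\int\hat k_0(\theta-\eta)v_n(\theta)d\theta+o(1)$, locally uniformly. By Ascoli's theorem, a subsequence converges locally uniformly to some $v$ with $|v(0)|\ge1/2$.

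If $\zeta_n$ has a bounded subsequence, then $u_n/U_n$ has a non-zero limit $u_\infty=O(e^{r|\zeta|})$ along a subsequence. By (3), all moments of $u_\infty\hat g$ vanish, which is impossible.

Otherwise we may assume $|\zeta_n|\to\infty$ and $\zeta_n/|\zeta_n|\to\omega$. Then $|v(\theta)|\le e^{r\omega\cdot\theta}$. Pass to the limit in (4), and in the difference of its two versions divided by $h_n|\zeta_n|$:
$$v(\eta)+\int\hat k_0(\theta)v(\eta+\theta)d\theta=0,\qquad\int\hat k_0(\theta)(\theta\wedge\omega)v(\eta+\theta)d\theta=0 .$$
Write the bounded function $e^{-r\omega\cdot\theta}v(\theta)$ as $\int e^{i\theta\cdot\rho}w(\rho)d\rho$, with $w$ a tempered distribution. The two equations become
$$s_0(\rho-ir\omega)\,w=0,\qquad\omega\cdot H_{s_0}(\rho-ir\omega)\,w=0 .$$
By (C') the two factors have no common zero. Thus $w=0$, a contradiction. ∎

The next proposition will let us remove the last term of this estimate.

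**Proposition 2.2.2.** *For each $\eta>0$ there is $\kappa>0$ such that, if $\|s-s_0\|\le\kappa$ and $h\le\kappa$, some $a\in\mathcal A$ satisfies*
$$\|a\|\le e^{-\kappa/h},\qquad\|((s+a)^w)^{-1}\|\le e^{\eta/h}.$$

*Proof.* We make the operator invertible by adding finitely many absorbing terms, and then remove them one at a time.

Choose a finite set $\{\rho_1,\dots,\rho_J\}\subset Z$ that contains the critical points and meets every component of $Z$. By (A'), the rest of $Z$ is a union of open arcs which are trajectories of $H_{\operatorname{Im}s_0}$. Fix a small $\delta>0$. Extending, cutting off and approximating minus the time function on these arcs, we find a real $\psi$ with $\hat\psi\in C_c^\infty$ and
$$H_\psi\operatorname{Im}s_0>0\quad\text{on }Z\setminus\textstyle\bigcup_jB(\rho_j,\delta).$$

Let $L=e^{t\psi^w/h}$. The symbol $h^{-1}[\psi,e_\zeta]$ is a superposition of $e_{\zeta+\theta}$, with $\theta$ bounded and total mass $O(|\zeta|)$. Hence the $n$-fold commutator of $\psi^w/h$ with $a^w$ has norm at most $C^nn!\|a\|$. For small $t>0$ it follows that
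$$Ls^wL^{-1}=(s_0-itH_\psi s_0)^w+O(t^2+h+\|s-s_0\|).$$
Weyl multiplication by $\psi$ is bounded on $\mathcal A$, uniformly in $h$. So conjugation by $L^{\pm1}$ multiplies both operator norms and norms in $\mathcal A$ by at most $e^{Ct/h}$.

Let $\mathcal T:L^2(\mathbb R)\to L^2(\mathbb R^2)$ be the isometric coherent state transform. Put $X_j=\chi_j\mathcal T$, where $\chi_j\in C_c^\infty(B(\rho_j,2\delta);[0,1])$ equals $1$ on $B(\rho_j,\delta)$. For small $t$,
$$\operatorname{Re}s_0+tH_\psi\operatorname{Im}s_0+\sum\chi_j^2\ge t/C\quad\text{on }\mathbb R^2 .$$
By Gårding's inequality, $Ls^wL^{-1}+\sum X_j^*X_j$ has an inverse of norm at most $e^{\delta^2/h}$, once $\|s-s_0\|$ and $h$ are small in terms of $t$.

Now suppose $\|Q^{-1}\|\le e^{\alpha/h}$ with $\alpha\ge\delta^2$, and let $X=X_j$. Put $\tau=e^{-40r\sqrt\alpha/h}$. The operator $B=1-XQ^{-1}X^*$ is Fredholm of index zero, so $B=U|B|$ with $U$ unitary, and $\|(B+\tau U)^{-1}\|\le1/\tau$. With $Y=U(1+\tau U)^{-1}$, the operator
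$$Q-X^*(1+\tau U)^{-1}X=Q-X^*X+\tau X^*YX$$
has the inverse $Q^{-1}+Q^{-1}X^*(B+\tau U)^{-1}XQ^{-1}$, of norm at most $2e^{2\alpha/h}/\tau$.

The Weyl symbol $b$ of $X^*YX$ satisfies $\hat b(\zeta)=\frac h{2\pi}\operatorname{tr}(YXe_{-\zeta}^wX^*)$. The operator $e^w_\zeta$ translates phase space by a distance $h|\zeta|$, and coherent states have overlap of modulus $e^{-|\rho-\rho'|^2/4h}$. Bound the trace norm by finitely many derivatives of the compactly supported kernel. We find that $\hat b$ and its first four derivatives are $O(h^{-C})$ everywhere, and $O(h^{-C}e^{-h|\zeta|^2/20})$ for $h|\zeta|\ge8\delta$.

Cut $\hat b$ off smoothly between $h|\zeta|=8\sqrt\alpha$ and $h|\zeta|=16\sqrt\alpha$. The resulting symbol $b'$ satisfies
$$\|X^*YX-b'^w\|\le e^{-3\alpha/h},\qquad\|\tau b'\|\le\tau h^{-C}e^{32r\sqrt\alpha/h}\le e^{-7r\delta/h}.$$
By a Neumann series, $Q-X^*X+\tau b'^w$ has an inverse of norm at most $e^{\alpha'/h}$, where $\alpha'=3\alpha+40r\sqrt\alpha$.

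Apply this $J$ times, starting from $\alpha=\delta^2$. Since $J$ does not depend on $\delta$, the final exponent is less than $\eta/2$ for small $\delta$. Then choose $t$ with $Ct<\min(\eta/2,r\delta)$, and conjugate back by $L$. ∎

From now on $V$ also contains $1-s_0$. For large $K$, put
$$m_K(s)=\sup_{v\in V}|D(s+v)|e^{-K\|v\|/h}.$$
If $\|s-s_0\|\le1/2$, then $|D(s+1-s_0)|\ge e^{-C/h}$. The three circles theorem on the line $s+\mathbb C(1-s_0)$ gives, for every $\varrho>0$,
$$\sup_{v\in V,\ \|v\|\le\varrho}|D(s+v)|\ge e^{-C_\varrho/h}.\tag{5}$$
Using (5) with $\varrho/2$, we see that for given $\varrho$ and $C$, and for $K$ large,
$$\sup_{\|v\|\ge\varrho}e^{(C+C\|v\|-K\|v\|)/h}<m_K(s).\tag{6}$$

**Proposition 2.2.3.** *There is a ball in $1+\mathcal A$ centred at $s_0$ with the following property. For each large $K$ there is $c_K>0$ such that $m_K(s+a)\le3m_K(s)$ whenever $s$ is in the ball, $\|a\|\le c_Kh$ and $h$ is small. In particular $\|dD(s)\|\le C_Km_K(s)/h$.*

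*Proof.* Take $\eta=c/2$. Let both propositions apply on the ball of radius $3\varrho$, and let $\|s-s_0\|<\varrho$. Put $m(t)=\sup_{\|a\|\le t}m_K(s+a)$. Define $n(t)$ in the same way, with $\|\operatorname{Adj}\|$ in place of $|D|$. By (2) and (6), the vectors with $\|v\|\ge\varrho$ contribute less than $m(0)$ to either supremum.

Proposition 2.2.1 and Cauchy's inequality on $V$ give
$$m(t)\le m(0)+\frac th\big(C_Km(t)+Ce^{-c/h}n(t)\big).$$
Thus $m(t)\le2m(0)+e^{-c/h}n(t)$ for $t\le2c_Kh$, if $c_K$ is small.

Let $\tau=e^{-\kappa/2h}$. By Proposition 2.2.2, within distance $\tau^2$ of each symbol there is one at which $\|\operatorname{Adj}\|\le e^{\eta/h}|D|$. Schwarz's lemma on the disc of radius $\tau$ in that direction gives
$$n(t)\le e^{\eta/h}m(t+\tau)+2\tau\,n(t+\tau)\le2e^{\eta/h}m(0)+\tfrac12n(t+\tau).$$
Iterate this $\lfloor c_Kh/\tau\rfloor$ times from $t=c_Kh$. The number of iterations is exponentially large, while $n\le e^{C/h}$ and $m(0)\ge e^{-C_K/h}$. Hence $n(c_Kh)\le5e^{\eta/h}m(0)$, and so $m(c_Kh)\le3m(0)$. ∎

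#### 2.2.2. Complex actions and periodicity

On a smooth curve $\{s=0\}$, let $dt$ be the holomorphic form with $dt(H_s)=1$.

We use the Ohsawa–Takegoshi theorem [OT]. Let $s$ be bounded and holomorphic on a pseudoconvex open set $\Omega\subset\mathbb C^2$, with $ds\ne0$ on $Y=s^{-1}(0)$. Then every holomorphic $b$ on $Y$ has a holomorphic extension with $\int_\Omega|b|^2\le C\int_Y|b|^2|ds|^{-2}$, where $C$ depends only on $\sup|s|$.

Our curves are bounded sets. Applying the theorem to $b/g$ and multiplying by $g$, we extend bounded holomorphic functions on $\{s=0\}\cap T_{r'}$ to elements of $\mathcal S_{r''}$, for $r''<r'$. The bounds are uniform for $s$ near $s_*$.

Fix a basis $\gamma_1,\dots,\gamma_\beta$ of $H_1(\Sigma_*;\mathbb Z)$. On an open Riemann surface, holomorphic forms can have arbitrary periods (Behnke–Stein). By extension we obtain $a_k\in\mathcal S_{9r/2}$ with $\oint_{\gamma_j}a_k\,dt=\delta_{jk}$ on $\Sigma_*$.

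We use two kinds of 2-cycles $\Lambda$ in $T_r\setminus\Sigma_*$.

- The torus $\Lambda_j$ is the boundary of a thin tube around $\gamma_j$. We orient it so that $\int_{\Lambda_j}(a/s)\,dx\wedge d\xi=-2\pi i\oint_{\gamma_j}a\,dt$.
- The cycle $\Lambda_0$ is a deformation of $\mathbb R^2$. By (A'), the level set $\{s_*=w\}$ has no real point if $w$ is near a small fixed negative number and $s_*$ is close to $s_0$. Join such a regular value $w$ to $0$ by a short path avoiding the critical values of $s_*$. By transversality, a compactly supported isotopy of $\overline{T_r}$ carries the level sets along this path. Let $\Lambda_0$ be the image of $\mathbb R^2$.

By Stokes' theorem, $\int_\Lambda a\,dx\wedge d\xi$ is a trace for the formal Weyl product of symbols holomorphic near $\Lambda$ and decaying at infinity. If $a$ is holomorphic in all of $T_r$, it equals $\int_{\mathbb R^2}a$ for $\Lambda_0$, and $0$ for the tori.

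For $s$ near $s_*$, let $s^{\#-1}$ be the formal inverse of $s$ near $\Lambda$, and put
$$\ell(s)a=\int_\Lambda a\#s^{\#-1}\,dx\wedge d\xi=\sum_{n}h^n\ell_n(s)a .$$
Only even $n$ occur, since changing $h$ to $-h$ reverses the product. The 1-form $\ell$ on the space of symbols is closed, because its derivative $-\int_\Lambda a\#s^{\#-1}\#b\#s^{\#-1}$ is symmetric in $a$ and $b$. Under the dilation $s\mapsto s(e^{t/2}\cdot)$, generated by $\mathcal E=\frac12\rho\cdot\partial_\rho$, the form $\ell_n$ is homogeneous of degree $n-1\ne0$. By Cartan's formula,
$$\ell_n=dw_n,\qquad w_n(s)=\frac{\ell_n(s)(\mathcal Es)}{n-1}.$$

Let $W_\Lambda\sim(2\pi h)^{-1}\sum h^nw_n$ be a Borel sum, holomorphic on a ball of $1+\mathcal A$ about $s_*$ and smooth in $h$. Define
$$W=W_{\Lambda_0},\qquad\sigma_j=S_{\gamma_j}/h=-iW_{\Lambda_j},\qquad G=e^{-W}D,\qquad\mu_K=|e^{-W}|m_K,$$
and extend $S_\gamma$ linearly in $\gamma$. To leading order, $dS_\gamma(s)a=-\oint_\gamma a\,dt$ and $S_\gamma=\oint_\gamma\mathcal Es\,dt=\oint_\gamma\xi\,dx$.

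Rescaling $x$ shows that $h\partial_hD=dD(\mathcal Es)$. By construction,
$$h\partial_hW_\Lambda=dW_\Lambda(\mathcal Es)+O(h^\infty).\tag{7}$$

**Proposition 2.2.4.** *For $s$ near $s_*$ in $1+\mathcal S_{3r}$ and $a\in\mathcal S_{3r}$, uniformly on bounded sets,*
$$|dG(s)a|\le\big(C_K|d\sigma(s)a|+O(h^\infty)\big)\mu_K(s).$$

*Proof.* Choose $\alpha\in\mathbb C^\beta$ so that $(a-\sum\alpha_ka_k)dt$ is exact on $\{s=0\}\cap T_{5r/2}$. Extend a primitive $b$ to a slightly smaller tube. Then $a-\sum\alpha_ka_k-H_sb$ is divisible by $s$, with quotient $e$. Replacing $H_sb$ by $\frac ih[s,b]$ and $se$ by $s\#e$ produces an error $O(h)$, to which we apply the same procedure.

After $N$ steps, with all radii larger than $2r$, we have bounded $\alpha,b,e$ such that
$$a=\sum\alpha_ka_k+\tfrac ih[s,b]+s\#e+O_{\mathcal A}(h^N).$$
By (2), $dD([s,b])=0$ and $dD(s\#e)=D\,(2\pi h)^{-1}\int e$. The trace property then shows that, on these two terms, $d\sigma=O(h^\infty)$ and $dG=O(h^\infty)G$.

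The matrix $h\,d\sigma_j(a_k)$ is close to $-\mathrm{Id}$, so $|\alpha|\le Ch|d\sigma(a)|+O(h^N)$. Finally, $\|dG\|\le C_K\mu_K/h$ by Proposition 2.2.3. ∎

**Proposition 2.2.5.** *After adding to $W$ a constant linear combination of the $\sigma_j$, the following holds. For each $k\le\beta$ and each $s$ near $s_*$ in $1+\mathcal S_{4r}$, there is $s'=s+O(h)$ in $1+\mathcal S_{3r}$ such that, uniformly on bounded sets,*
$$\sigma_j(s')=\sigma_j(s)+2\pi\delta_{jk}+O(h^\infty),\qquad G(s')=(1+O(h^\infty))G(s).$$

*Proof.* The function $\exp(2\pi i\int a_kdt)$ is single-valued on $\{s_*=0\}\cap T_{9r/2}$. Extend it and its reciprocal to $b,\tilde b\in1+\mathcal S_{17r/4}$. Then $\tilde bb+es_*=1$ for some $e\in\mathcal S_{4r}$.

For $s$ near $s_*$, the symbol $\tilde b\#b+e\#s$ is elliptic. Multiplying by its inverse gives an exact identity $y\#b+z\#s=1$. Set
$$s'=s-[s,b]\#y,\qquad b'=b+[s,b]\#z,\qquad\mathsf M=\begin{pmatrix}y&z\\-s'&b'\end{pmatrix}.$$
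Then $s'\#b=b'\#s$, and therefore
$$\mathsf M\#\begin{pmatrix}1&b\\0&s\end{pmatrix}=\begin{pmatrix}1&-y\\0&s'\end{pmatrix}\begin{pmatrix}0&1\\-1&0\end{pmatrix}.\tag{8}$$
Define the determinant of each factor as the Fredholm determinant after multiplication by the inverse of its value at infinity. This is multiplicative, so $D(s')=\det\mathsf M^w\cdot D(s)$. The principal symbol of $\mathsf M$ has determinant $1$, so $\mathsf M$ is elliptic in the whole tube.

Consider
$$\Theta_0=W(s')-W(s)-\log\det\mathsf M^w,\qquad\Theta_j=\sigma_j(s')-\sigma_j(s).$$
Let $\delta$ denote any variation of $(s,b,\tilde b,e)$. Near $\Lambda$ all factors of (8) are formally invertible, and the trace property gives
$$\ell(s')\delta s'-\ell(s)\delta s=\int_\Lambda\operatorname{tr}(\mathsf M^{\#-1}\#\delta\mathsf M)\,dx\wedge d\xi .$$
The integrand is holomorphic in the tube. The right side therefore vanishes for the tori, and is the expansion of $2\pi h\,\delta\log\det\mathsf M^w$ for $\Lambda_0$. Thus $\delta\Theta_j=O(h^\infty)$ for $0\le j\le\beta$.

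The construction of $s'$ and $\mathsf M$ commutes with simultaneous dilation of the symbols and of $h$. Taking $\delta=\mathcal E$ and using (7), we get $\partial_h\Theta_j=O(h^\infty)$. Each $\Theta_j$ is hence, modulo $O(h^\infty)$, a constant independent of $s$ and $h$.

For $s=s_*$ we have $s'-s=ih\,H_sb/b+O(h^2)$ on $\Sigma_*$. So for $j\ge1$ the constant is $-i\oint_{\gamma_j}db/b=2\pi\delta_{jk}$. If $\theta_k$ is the constant for $j=0$, we replace $W$ by $W-\sum\theta_k\sigma_k/2\pi$. This preserves (7) and Proposition 2.2.4. ∎

#### 2.2.3. Fourier expansion

**Proposition 2.2.6.** *Let $\Omega'\Subset\Omega$ be concentric balls in $\mathbb C^n$. Let $G(\sigma)=G(\sigma;t,\lambda)$ be of class $C^1$ for $t\in[0,1]$ and large $\lambda$, and holomorphic in $\sigma\in\lambda\Omega$. Put*
$$G_K^*(\sigma)=\sup_{\sigma'\in\lambda\Omega}|G(\sigma')|e^{-K|\sigma-\sigma'|}.$$
*Let $(\mathbf e_j)$ be the standard basis, and assume:*

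- *(i) $|G|\le e^{C\lambda}$, and $\sup|G|\ge e^{-C_\varrho\lambda}$ on every ball of radius $\varrho\lambda$ centred in $\lambda\Omega'$, for each small $\varrho>0$;*
- *(ii) for every $K$, the quantities $\partial_tG$, $\partial_\lambda G$ and $G(\sigma+2\pi\mathbf e_j)-G(\sigma)$ are $O(\lambda^{-\infty})G_K^*(\sigma)$ on $\lambda\Omega'$.*

*Then there are a smaller concentric ball $\Omega''$, a finite non-empty $\Gamma\subset\mathbb Z^n$ and non-zero constants $c_\nu$ such that, on $\lambda\Omega''$,*
$$G=\sum_{\nu\in\Gamma}c_\nu e^{i\nu\cdot\sigma}+O(\lambda^{-\infty})\max_{\nu\in\Gamma}|e^{i\nu\cdot\sigma}|.$$
*The set $\Gamma$ and the $c_\nu$ are obtained from $G|_{t=0}$. For some $K$ we also have $G_K^*\le C\max_\Gamma|e^{i\nu\cdot\sigma}|$. If $\partial_{\sigma_j}G$ satisfies the bound in (ii), then $\nu_j=0$ on $\Gamma$.*

*Proof.* By (i), we can fix $K$ so large that, for $\sigma$ in a smaller ball, the supremum defining $G^*=G^*_K$ is attained well inside $\lambda\Omega'$. We also require $K^2\notin\mathbb Z$. Note that $G^*(\sigma')\le e^{K|\sigma-\sigma'|}G^*(\sigma)$.

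*Reduction to finitely many modes.* Take $0\le\chi\in C_c^\infty(\mathbb R^n)$ with $\chi(0)=1$, whose $2\pi\mathbb Z^n$-translates sum to $1$. Put
$$f_\nu(\sigma)=(2\pi)^{-n}\int\chi(\theta)G(\sigma+\theta)e^{-i\nu\cdot\theta}d\theta=O(\langle\nu\rangle^{-\infty})G^*(\sigma).$$
Poisson's formula gives $G=\sum f_\nu$. The translates of $\partial_j\chi$ sum to zero, so (ii) and Cauchy's inequalities give
$$(\partial_{\sigma_j}-i\nu_j)f_\nu,\quad\partial_tf_\nu,\quad\partial_\lambda f_\nu\ =\ O(\lambda^{-\infty}\langle\nu\rangle^{-\infty})G^*.\tag{9}$$
If $|\nu|>K$, integrate the first equation from $\sigma-i\sqrt\lambda\,\nu/|\nu|$ to $\sigma$. This gives $f_\nu=O(\lambda^{-\infty}\langle\nu\rangle^{-\infty})G^*$. Hence
$$G=\sum_{|\nu|<K}f_\nu+O(\lambda^{-\infty})G^*.$$

Let $M=\max_{|\nu|<K}|f_\nu|$. We claim that $G^*\le CM$. Let $\sigma'$ attain the supremum for $\sigma$. At distance $l$ from $\sigma'$ on the segment $[\sigma',\sigma]$, we have $G^*=e^{-Kl}|G(\sigma')|$. Some $\nu$ with $|\nu|<K$ satisfies $|f_\nu(\sigma')|\ge|G(\sigma')|/C$. By (9), for bounded $l$ and large $\lambda$, we have $|f_\nu|\ge e^{-|\nu|l}|G(\sigma')|/2C$ at distance $l$. Since $|f_\nu|\le C'G^*$, the length of the segment is bounded. The same lower bound, taken at $\sigma$, proves the claim.

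Put $C_\nu=e^{-i\nu\cdot\sigma}f_\nu$ and $y=\operatorname{Im}\sigma$. Now $M=\max|C_\nu|e^{-\nu\cdot y}>0$, and
$$|\nabla_{\sigma,t,\lambda}C_\nu|\le O(\lambda^{-\infty})Me^{\nu\cdot y}.\tag{10}$$
By Gronwall's lemma, changing $t$ or $\operatorname{Re}\sigma$ changes $C_\nu$ by $O(\lambda^{-\infty})Me^{\nu\cdot y}$. We may thus fix $t=0$ and $\operatorname{Re}\sigma/\lambda$. Write $y=\lambda\eta$, where $\eta$ ranges over a small closed cube $Q$ about the imaginary part of the centre of $\Omega$.

*Convexity.* At fixed $\lambda$, take a segment in the variable $y$, and let $l$ be the affine function equal to $\log M$ at its ends. We claim that $\log M\le l+\log2$.

Let $\log M-l$ reach its maximum $d$ at $y_0$, and let $\nu$ realize $M(y_0)$. Move towards an end $y_1$ in a direction in which $l+\nu\cdot y$ does not increase. On the way $Me^{\nu\cdot y}\le|C_\nu(y_0)|$, so $|C_\nu(y_1)|\ge|C_\nu(y_0)|/2$ by (10). Hence $e^{l(y_1)}=M(y_1)\ge e^{d+l(y_1)}/2$, which proves the claim.

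*Limit of the coefficients.* For fixed $\eta$, the vector $F=(C_\nu e^{-\lambda\nu\cdot\eta})_\nu$ solves a system
$$\frac{dF}{d\lambda}=\big(\operatorname{diag}(-\nu\cdot\eta)+O(\lambda^{-\infty})\big)F .$$
By Levinson's theorem [Ea], a non-zero solution of a constant real diagonal system with an integrable perturbation has norm asymptotic to $Ce^{\lambda\varphi}$, where $C>0$ and $\varphi$ is a diagonal entry. Thus $M\asymp e^{\lambda\varphi(\eta)}$ for each $\eta$, where $\varphi(\eta)$ is one of the numbers $-\nu\cdot\eta$.

By the previous step, applied on a slightly larger cube, $\varphi$ is convex and continuous. It is therefore linear on each of the polytopes into which the hyperplanes $(\nu-\nu')\cdot\eta=0$ cut $Q$. Applying that step from their vertices gives $M\le Ce^{\lambda\varphi}$ uniformly on $Q$. With $\psi_\nu=\varphi+\nu\cdot\eta$, we obtain
$$|C_\nu|\le Ce^{\lambda\psi_\nu},\qquad|\nabla_{\eta,\lambda}C_\nu|\le O(\lambda^{-\infty})e^{\lambda\psi_\nu}.$$

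Suppose $\min_Q\psi_\nu\le0$. At a minimum point, integration in $\lambda$ shows that $C_\nu$ has a limit $c_\nu$, and that
$$C_\nu=c_\nu+O(\lambda^{-\infty})e^{\lambda\psi_\nu}.\tag{11}$$
The convex function $\psi_\nu$ is non-decreasing along segments from that point, so (11) extends to $Q$.

Suppose instead that $\psi_\nu>0$ on $Q$. For $\eta$ in the concentric half cube, integrate from $(1-\delta)\eta$ to $\eta$, with $\delta>0$ small and fixed. As $\psi_\nu$ is homogeneous, this gives (11) with $c_\nu=0$.

Summing, $G=\sum c_\nu e^{i\nu\cdot\sigma}+O(\lambda^{-\infty})e^{\lambda\varphi}$. Let $\Gamma=\{\nu:c_\nu\ne0\}$. Since $M\asymp e^{\lambda\varphi}$ at each $\eta$, (11) forces $\varphi=\max_\Gamma(-\nu\cdot\eta)$ on the half cube. This proves the expansion and the bound on $G^*$.

Finally, each $\nu\in\Gamma$ has $\min_Q\psi_\nu=0$, and $|f_\nu|\asymp M$ at a minimum point. The last assertion then follows from (9). ∎

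*End of the proof of Theorem 2.* Let $V'=V+\operatorname{span}(a_k)$, of dimension $n$. Choose continuous linear forms $S_{\beta+1},\dots,S_n$ in $s-s_*$ that complete the classical actions to a coordinate system on $s_*+V'$ near $s_*$. Put $\sigma_j=S_j/h$ for $j>\beta$, and $\lambda=1/h$.

For $s$ near $s_*$, let $s_t=s_*+t(s-s_*)$. The map $v\mapsto h\sigma(s_t+v)$ is biholomorphic from a neighbourhood of $0$ in $V'$ onto a fixed ball $\Omega$. In these coordinates $G(s_t+v)$ becomes a function $G(\sigma;t,\lambda)$. Condition (i) follows from (2) and (5).

Both $W$ and $\sigma$ have Lipschitz constant $O(1/h)$. So, given $K$, (6) yields $\mu_{K'}\le G_K^*$ on $\lambda\Omega'$ for large $K'$. The derivatives $\partial_t$, and $\partial_{\sigma_j}$ for $j>\beta$, leave $\sigma_1,\dots,\sigma_\beta$ fixed. They satisfy the bound in (ii) by Proposition 2.2.4. So does $\partial_\lambda$, since (7) converts $h\partial_h$ into a variation of the symbol.

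For periodicity in $\sigma_k$ with $k\le\beta$, apply Proposition 2.2.5 at the point with coordinates $\sigma$. It gives a symbol $s'$ within $O(h)$ of the point with coordinates $\sigma+2\pi\mathbf e_k$. Join the two by a segment, corrected by $O(h)$ in $\operatorname{span}(a_j)$ so that $\sigma_1,\dots,\sigma_\beta$ are affine along it. Their derivatives along this path are $O(h^\infty)$, and $\mu_{K'}$ varies by a bounded factor by Proposition 2.2.3. Proposition 2.2.4 now gives the remaining part of (ii).

Proposition 2.2.6 applies, with $\Gamma\subset\mathbb Z^\beta=H_1(\Sigma_*;\mathbb Z)$. The family $G|_{t=0}$ does not depend on $s$, so neither do $\Gamma$ and the $c_\gamma$. ∎

### 2.3. Proof of Theorem 1

We have $D_h^\epsilon(E)=D(s_h)$, where $s_h=1-i(p_h^\epsilon-E+ig)^{\#-1}\#g$ and the inverse is the exact one. For small $r$, this symbol has an expansion in $1+\mathcal S_{6r}$, holomorphic in $E$, with principal part
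$$s=\frac{p_0^\epsilon-E}{p_0^\epsilon-E+ig}.$$
Let $s_0$ be its value at $(0,E_0)$. Conditions (A') and (B') are immediate.

To check (C'), consider the real analytic set $Y=\{f=E_0,\ \operatorname{Im}\rho\cdot H_f=0\}$, which is bounded in a thin tube. Suppose that non-real points of $Y$ accumulate on $\mathbb R^2$. The curve selection lemma gives an analytic arc in $Y$ which starts at a real point and is otherwise non-real. By (D), $df\ne0$ on this arc just after its origin. Its velocity is therefore a complex multiple of $H_f$, and the derivative of $|\operatorname{Im}\rho|^2$ along it vanishes. This is a contradiction. So (C') holds for every small $r$, and Theorem 2 gives part 1.

For part 2, shrink the neighbourhood and move into the remainder the terms for which $\operatorname{Im}I_\gamma(E_*)$ is not minimal. Let $F$ be the remaining sum and $M$ the largest modulus of its terms. By (N), the derivatives $I_\gamma'$ of the remaining actions are distinct functions.

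The first derivatives $(h\partial_E)^jF$ are obtained from the terms of $F$ by a square matrix. Its determinant is holomorphic in $E$ and equals the Vandermonde determinant of the $iI'_\gamma$, plus $O(h)$. By Hurwitz's theorem, near $E_*$ this is a monic polynomial of fixed degree times a function bounded below. So every disc $B(E_1,h^2)$ contains a point where its modulus is at least $h^C$. Cramer's rule and Cauchy's inequalities give
$$\sup_{B(E_1,2h^2)}|F|\ge h^{C}M(E_1),\qquad\text{while}\qquad\sup_{B(E_1,h)}|F|\le CM(E_1).$$

By Jensen's formula, $F$ has a bounded number of zeros in $B(E_1,8h^2)$. Dividing them out and applying Harnack's inequality, we get
$$|F(E)|\ge\big(h\min\{1,\operatorname{dist}(E,F^{-1}(0))\}\big)^{C}M(E).$$
For each $N>2$, the union of the discs of radius $h^N$ about the zeros of $F$ has components of diameter $O(h^N)$. Outside this union, $F$ dominates the remainder $O(h^\infty)M$. Rouché's theorem concludes the proof. ∎

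## 3. Application to the distribution of eigenvalues

**Theorem 3.** *Fix $\epsilon<\epsilon_0$ such that (N) holds. Let $\mathcal K\subset R\setminus\mathcal C_\epsilon$ be the set where $\min_{\gamma\in\Gamma}\operatorname{Im}I_\gamma$ is attained at least twice.*

1. *The set $\mathcal K$ is a locally finite union of analytic arcs, and each of its points is a limit of eigenvalues. Compact subsets of $R\setminus(\mathcal K\cup\mathcal C_\epsilon)$ contain no eigenvalue for small $h$.*
2. *The eigenvalue counting measure, multiplied by $2\pi h$, converges weakly on $R$ to a measure carried by $\mathcal K$. On an arc separating regions where $\gamma$ and $\gamma'$ are minimizing, this measure is $|dI_{\gamma-\gamma'}|$.*
3. *Suppose that the minimizing classes at $E_*\in\mathcal K$ differ by multiples of one class $\gamma$, and that $I'_\gamma(E_*)\ne0$. Let $g_h$ be the local inverse of $S_\gamma/2\pi$. There are finitely many constants $\theta_l\in\mathbb C$ such that the eigenvalues near $E_*$ are*
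$$g_h\big(h(k+\theta_l)\big)+O(h^\infty),\qquad k\in\mathbb Z .$$

*Moreover, for a residual set of principal symbols near $f$, (N) holds and the hypothesis of part 3 holds outside a discrete subset of $\mathcal K$.*

*Proof.* The subharmonic functions $h\log|D_h^\epsilon|$ are bounded above. Off $\mathcal K\cup\mathcal C_\epsilon$ one term dominates in (1). There the determinant has no zeros, and these functions converge locally uniformly to
$$\varphi=\lim\operatorname{Re}(hW)-\min_\Gamma\operatorname{Im}I_\gamma .$$
By (N), the harmonic functions $\operatorname{Im}I_\gamma$ are distinct. Hence $\mathcal K$ is a locally finite union of arcs, and it is exactly the set where $\varphi$ is not harmonic. In particular it does not depend on the local choice of $\Gamma$.

By compactness of subharmonic functions, the convergence holds in $L^1_{\rm loc}(R)$. Taking Laplacians gives parts 1 and 2, provided $\Delta\varphi$ has no atom on $\mathcal C_\epsilon$. For this it suffices to show that $\varphi$ is finite everywhere.

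Use $s_h$ and $s$ from Section 2.3. By Sard's theorem, for almost every $E$ the real zeros of $s$ are non-degenerate. Their number is at most some $N$ independent of $E$, since the fibres of an analytic map on a closed disc have a bounded number of components. Let $A=(s_h+a)^w$ be given by Proposition 2.2.2, and let $X=\mathcal T^*|s|^2\mathcal T$. Then $X-A^*A$ has norm $O(h)$ and trace norm $O(1)$.

A normalized $u$ with $\|Au\|=o(\sqrt h)$ satisfies $\int|s\mathcal Tu|^2=O(h)$, so it concentrates at scale $\sqrt h$ at the zeros of $s$. After rescaling, a subsequence converges in norm to an element of the direct sum of the kernels of the linearized operators. Each kernel has dimension at most one. Thus, if $\Pi$ projects on the first $N$ eigenvectors of $A^*A$, then $Y=A^*A+h\Pi\ge h/C_E$.

For fixed small $\tau$, Weyl's law shows that $Y$ has $O(\tau/h)$ eigenvalues below $\tau$. Hence $\operatorname{tr}Y^{-1}(X-Y)=O(\tau/h+1/\tau)$, and so it is $o(1/h)$. Jensen's inequality and the concavity of $\log\det$ give
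$$\frac1{2\pi h}\int\log|s|^2\le\log\det X\le\log\det Y+o(1/h)\le2\log|\det A|+\frac{2N\eta+o(1)}h .$$
By Propositions 2.2.3 and 2.2.6, $|\det A|\le3m_K(s_h)\le e^{(\varphi(E)+o(1))/h}$. Therefore
$$\varphi(E)\ge\frac1{2\pi}\int\log|s|-N\eta$$
for almost every $E$. Both sides are subharmonic, so this holds for every $E$. The right side is finite everywhere, because $s$ is analytic and not identically zero.

In part 3, the dominant terms of (1) form an exponential times a polynomial in $e^{iS_\gamma/h}$. Write its non-zero roots as $e^{2\pi i\theta_l}$ and apply Rouché's theorem.

For the last assertion, note that the proof of Theorem 1 uses only the smallness of $\sup|p_0^\epsilon-f|/m$. Polynomials times $g$ are locally uniformly dense among holomorphic functions on a tube. Such perturbations of the symbol therefore move the actions in all directions of $\mathbb C^\beta$.

Fix a closed disc of energies, and consider the symbols with no critical value in it. By Sard's theorem, it is locally an open and dense condition that $0$ be a regular value of $\operatorname{Im}I_\gamma$ on the disc, for a given $\gamma\ne0$. The same holds for $(\operatorname{Im}I_\gamma,\operatorname{Im}I_{\gamma'})$, for given independent $\gamma,\gamma'$. Imposing these countably many conditions on all rational discs proves the assertion. ∎

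## 4. A counterexample

Assumption (D) cannot be omitted, nor weakened to isolation of the critical points in $\mathbb R^2$. Put $q=(x^2+\xi^2)/2$, $f=q^2(1+q)$ and $E_0=0$. The real level set is a single point.

**Theorem 4.** *There are two families satisfying (A) to (C) with this $f$, smooth in $\epsilon$ and with the same coefficients $p_j^\epsilon$, such that the following holds for small $\epsilon=2^{-n}$ and all $h\le\epsilon^6$. The spectrum of the first family lies in $[0,\infty)$, while $-\epsilon^5$ is an eigenvalue of the second. Condition (N) holds near $-\epsilon^5$.*

*Proof.* We use the familiar instability of triangular matrices. Let $z=(x+i\xi)/\sqrt2$ and $\mathsf a=z^w$. In the Hermite basis $(u_j)$, we have $\mathsf au_j=\sqrt{hj}\,u_{j-1}$. Put
$$d(q)=(q-\epsilon)^2(1+q),\qquad P=d(\mathsf a^*\mathsf a)-\epsilon^3\mathsf a^*.$$
This is the first family. It has compact resolvent and is triangular, so its eigenvalues are among the numbers $d(hj)\ge0$. The matrix of $B=(P+\epsilon^5)^{-1}$ is lower triangular with non-negative entries
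$$B_{k+l,k}=\epsilon^{3l}\prod_{j=k+1}^{k+l}\sqrt{hj}\ \prod_{j=k}^{k+l}(d(hj)+\epsilon^5)^{-1}.$$

Take $l=\lfloor\epsilon^3/h\rfloor$, $k=\lceil\epsilon/h\rceil$ and $A=(z^le^{-lq})^w$. Mehler's formula and the identity $(zb)^w=\frac12(\mathsf ab^w+b^w\mathsf a)$ give
$$A=(1+lh/2)^{-l-1}\Big(\frac{1-lh/2}{1+lh/2}\Big)^{\mathsf a^*\mathsf a/h}\mathsf a^l .$$
So $A$ has non-negative entries, and $A_{k,k+l}\ge(\sqrt\epsilon/2)^l$. For $k\le j\le k+l$ we have $d(hj)\le\epsilon^5$, so $B_{k+l,k}\ge(\epsilon^{-3/2}/2)^l$.

The compact operator $AB$ has non-negative entries, and one diagonal entry is at least $(4\epsilon)^{-l}$. By the spectral radius formula, it has an eigenvalue $\lambda$ with $|\lambda|\ge(4\epsilon)^{-l}$. Then $-\epsilon^5$ is an eigenvalue of $P-\lambda^{-1}A$.

On $T_1$, the symbol of $\lambda^{-1}A$ is bounded by $(C\epsilon)^l\le e^{1-h^{-1/2}}$, which is $O(h^\infty)$ uniformly. Take the perturbation constructed at $\epsilon=2^{-n}$, set it to zero for $h>2^{-6n}$, and multiply it by $\chi(2^n\epsilon)$, where $\chi\in C_c^\infty(3/4,5/4)$ and $\chi(1)=1$. Summing over large $n$ gives the second family.

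It remains to check (N), for $r\le1$. The curve $p_0^\epsilon=E$ in $\mathbb C^2$ is parametrized by $q$, through $z=\epsilon^3q/(d(q)-E)$, with punctures at the three roots $q_j$ of $d=E$. By the maximum principle for $|\operatorname{Im}\rho|$, its open subset $\Sigma_E^\epsilon$ is Runge, so its homology injects into that of the curve.

For $E$ near $-\epsilon^5$, this subset lies in $\{|q|<1/2\}$. It avoids the disc $|q-\epsilon|\le2\epsilon^{5/2}$, where $|z|\ge1/(C\epsilon)$. That disc contains $q_1$ and $q_2$, while $q_3$ is near $-1$. By the residue theorem, the action of any non-zero class is a non-zero multiple of $2\pi(q_1+q_2)=2\pi(2\epsilon-1-q_3(E))$, which is not constant. ∎

## References

[CdV] Y. Colin de Verdière, *Singular Lagrangian manifolds and semiclassical analysis*, Duke Math. J. 116 (2003).

[CP] Y. Colin de Verdière and B. Parisse, *Singular Bohr–Sommerfeld rules*, Comm. Math. Phys. 205 (1999).

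[DL] A. Deleporte and Y. Le Floch, *Regular Bohr–Sommerfeld rules for non-self-adjoint Berezin–Toeplitz operators and complex Lagrangian states*, arXiv:2504.00965.

[DS] M. Dimassi and J. Sjöstrand, *Spectral asymptotics in the semi-classical limit*, Cambridge University Press, 1999.

[Ea] M. S. P. Eastham, *The asymptotic solution of linear differential systems*, Oxford University Press, 1989.

[Fu] K. Fukaya, *Floer homology for families – a progress report*, Contemp. Math. 309 (2002).

[HaS] M. Hager and J. Sjöstrand, *Eigenvalue asymptotics for randomly perturbed non-selfadjoint operators*, Math. Ann. 342 (2008).

[Hi] M. Hitrik, *Boundary spectral behavior for semiclassical operators in dimension one*, Int. Math. Res. Not. (2004).

[HiS] M. Hitrik and J. Sjöstrand, *Non-selfadjoint perturbations of selfadjoint operators in 2 dimensions IIIa. One branching point*, arXiv:math/0506244.

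[HZ] M. Hitrik and M. Zworski, *Overdamped QNM for Schwarzschild black holes*, preprint, 2024.

[MS] A. Melin and J. Sjöstrand, *Determinants of pseudodifferential operators and complex deformations of phase space*, arXiv:math/0111292.

[OT] T. Ohsawa and K. Takegoshi, *On the extension of $L^2$ holomorphic functions*, Math. Z. 195 (1987).

[Re] N. Réguer, *Eigenvalues of non self-adjoint Toeplitz operators near an elliptic critical value with analytic regularity*, arXiv:2603.15090.

[Ro] O. Rouby, *Bohr–Sommerfeld quantization conditions for non-selfadjoint perturbations of selfadjoint operators in dimension one*, arXiv:1511.06237.

[ST] A. A. Shkalikov and S. N. Tumanov, *The limit spectral graph in the semi-classical approximation for the Sturm–Liouville problem with a complex polynomial potential*, arXiv:1603.08905.

[Vo] A. Voros, *The return of the quartic oscillator. The complex WKB method*, Ann. Inst. H. Poincaré A 39 (1983).
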